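\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\hmax}{h_{\max}}

\begin{document}
\title{\bf On the Absolute Approximability of 3D Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 3D strip packing, a list of boxes must be placed on a unit square base so that the total height is as small as possible. The best known absolute approximation ratio is 5, and no ratio below 2 is possible unless P${}={}$NP. We prove the following: i) there is a polynomial-time algorithm with absolute ratio $5/2+\epsilon$; ii) if all lengths are at most a constant $\alpha<1$, or if boxes may be turned about the vertical axis, the ratio becomes $2+\epsilon$, and in both cases the constant 2 is best possible. As a consequence, the absolute ratio for 3D bin packing drops from 6 to 5.
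\end{abstract}

\section{Introduction}

A standard way to pack boxes into a 3D strip is to make their heights unimportant. One collects boxes with similar bases into very tall columns or segments, so that the waste at the top of each is negligible, and then solves a problem of lower dimension. Han, Iwama and Zhang \cite{HIZ06} obtained the asymptotic ratio $1.691\ldots$ in this way, and Jansen and Pr\"adel \cite{JP14} later reached $3/2+\epsilon$. The price is an additive term that is a large multiple of the maximum height $\hmax$ of a box.

Such bounds say little when the optimal height is comparable to $\hmax$, as it is when a single container is loaded. The problem is then truly three-dimensional, since plates and rods of all orientations interlock. The best algorithm known for all inputs has ratio 5 \cite{BS16}, while the lower bound is 2. For boxes of equal height the problem is 2D bin packing, and there the bound 2 is attained \cite{HJPSS13}. It is natural to ask whether arbitrary heights cost anything more.

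\para{Our contribution.}
For every fixed $\epsilon>0$ we give a polynomial-time algorithm that uses height at most
\[
(2+\epsilon)\,\OPT+\max\{0,\ \hmax-\OPT/2\}\ \le\ (5/2+\epsilon)\,\OPT
\]
(Theorem~\ref{thm:main}). This yields absolute ratio 5 for 3D bin packing (Corollary~\ref{cor:bp}). In two standard versions of the problem the second term disappears, and we determine the approximability threshold to be exactly 2 (Theorem~\ref{thm:tight}). These are the parametric case, for every bound $\alpha<1$ on the lengths, and the case with rotations about the vertical axis. For the unrestricted problem we do not close the gap between 2 and $5/2$.

The idea is to split an optimal packing between two cubes. The boxes that come close to the left wall or to the front wall go to the first cube, and all others go to the second. The second cube has free space along two walls. This space allows us to round its boxes, and it also receives the boxes that are lost in rounding. The first cube has no free space. We show that its boxes can still be rounded, in a suitable order, because each of them is anchored at a wall. A lemma on step functions (Lemma~\ref{lem:step}) then turns each cube into a constant number of containers without enlarging the base.

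\para{Previous results.}
On 3D strip packing, Li and Cheng \cite{LC90} achieved height $\frac{13}{4}\OPT+8\hmax$. The asymptotic ratio was later reduced to $2+\epsilon$ \cite{JS06}, to $1.691\ldots$ \cite{HIZ06,BHISZ13} and to $3/2+\epsilon$ \cite{JP14}. For the absolute ratio, a volume bound of Diedrich et al.\ \cite{DHJTT08} gives 6, and Buchwald and Scheithauer \cite{BS16} obtained 5; see the account in \cite{KKR25}. For rotations about the vertical axis see \cite{ES06}. On 3D bin packing, Kar, Khan and Rau \cite{KKR25} improved the absolute ratio from 11 to 6.

We use several known ideas. Linear grouping is from \cite{VL81,KR00}, and medium items are removed as in \cite{BCKS06}. Jansen and Pr\"adel \cite{JP14} clear space in a bin in order to round one side of a base and group the other. Bansal et al.\ \cite{BCJPS09} showed that almost all the area of a 2D packing can be kept in a constant number of containers; Lemma~\ref{lem:align} serves that purpose here. Packing almost everything and treating the remainder separately is the strategy of \cite{HJPSS13}. Long items are arranged along two walls as in \cite{GGHIKW17}, and 3D containers are enumerated and filled as in \cite{JKKST25}.

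\section{Problems and Notation}

The input is a list $L$ of $n$ boxes with positive rational sides. A box $R$ has length $l(R)\le1$ along the $x$-axis, width $w(R)\le 1$ along the $y$-axis and height $h(R)$ along the $z$-axis. A packing translates the boxes into $[0,1]^2\times[0,\infty)$ so that their interiors are disjoint. We write $\OPT(L)$ for the minimum height of a packing and $A(L)$ for the height used by an algorithm $A$. The \emph{absolute ratio} of $A$ is $\sup_L A(L)/\OPT(L)$.

The smallest width in $L$ is $w_{\min}$, and $w(S)$ is the total width of a set $S$. ``Disjoint'' always refers to interiors. A cuboid with $x$-interval $[a,b]$ has \emph{$x$-start} $a$, and similarly for $y$.

\section{Basic tools}

\para{Simple packings.}
We need two known bounds and two elementary facts. The proofs of Lemmas~\ref{lem:fill}, \ref{lem:corner} and~\ref{lem:group} are in the appendix.

\begin{lemma}\label{lem:known}
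The following packings can be found in polynomial time.

(a) {\rm(\cite{LC90}; see also \cite{KKR25})} Any list $L$ can be packed within height $4\vol(L)+8\hmax$.

(b) {\rm(NFDH \cite{CGJT80})} Rectangles of total area $A$, each of size at most $a\times b$, can be packed into a rectangle of size $a\times(2A/a+b)$.
\end{lemma}

\begin{lemma}\label{lem:fill}
Let $Q$ be a $d$-dimensional cuboid with sides at most 1. Any $d$-dimensional boxes with sides at most $\mu$ and total volume at most $\vol(Q)-2(d-1)\mu$ can be packed into $Q$ in polynomial time.
\end{lemma}

\begin{lemma}[cf.\ \cite{GY80}]\label{lem:corner}
Every nonempty finite family of disjoint rectangles has a member $[a,b]\times[c,d]$ such that no other member meets the quadrant $\{x>a,\ y>c\}$.
\end{lemma}

\para{Fractional packing into pieces.}
Fix thresholds $0<\mu<\delta<1$. A side of a box is \emph{large} if it is at least $\delta$ and \emph{thin} if it is less than $\mu$. A box is \emph{regular} if each side is large or thin.

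A \emph{piece} is a cuboid in the unit cube whose three axes are each labelled large or thin. Its sides along large axes are at least $\delta$; its sides along thin axes are arbitrary. A piece or regular box is \emph{big} if it has no thin axis. Otherwise its \emph{size} is the product of its sides along the thin axes. The size is at least the volume, and disjoint pieces in a unit cube have total size at most $\delta^{-2}$. The \emph{type} of a piece consists of its labels and its large sides. A piece \emph{dominates} a regular box if their labels agree and no large side of the box exceeds that of the piece.

In an \emph{assignment}, a big piece receives at most one box, which it must dominate. Any other piece receives fractions of boxes that it dominates, of total size at most its own size. Some pieces may be \emph{reserved}; they receive nothing. The \emph{cost} of a change to the pieces is the volume of boxes that becomes unassigned.

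Moving a piece, enlarging it, or cutting it perpendicular to a thin axis costs nothing. Deleting pieces costs at most their volume. Pieces of one type dominate the same boxes. So if the total size of the unreserved pieces of a type drops by $s$, the cost is at most $s$.

\begin{lemma}[Linear grouping]\label{lem:group}
Consider disjoint pieces in a unit cube that are not big and are large along a given axis. Suppose that their large sides along the other axes take at most $N$ values. At cost at most $\rho$, we can cut them and shorten them along the given axis, from whichever end we like, so that the number of distinct sides along this axis is bounded in terms of $N,\delta,\rho$.
\end{lemma}

\para{Alignment.}
To \emph{apply} a nondecreasing map $\phi:[0,1]\to[0,1]$ along an axis means to replace the interval $[a,b]$ of each piece by $[\phi(a),\phi(b)]$ and to drop the pieces that degenerate. The pieces stay disjoint. If $\phi$ is right-continuous, let $\nu_\phi$ be the measure with $\nu_\phi((a,b])=\phi(b)-\phi(a)$. We write $|E|$ for the length of a union of intervals $E$.

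In the next lemma the error is relative, and the number of steps does not depend on how small the sets $E_i$ are.

\begin{lemma}\label{lem:step}
Let $V\subset[\delta,1]$ and $F\subset[0,1]$ be finite, let $E_1,\dots,E_k\subseteq(0,1]$ be finite unions of intervals, and let $0<\rho<1$. There is a nondecreasing right-continuous step function $\phi:[0,1]\to[0,1]$, whose number of steps is bounded in terms of $\delta,\#V,\#F,k,\rho$, such that
\begin{enumerate}
\item[(a)] $\phi(y)\le y$, with equality for $y\in F$;
\item[(b)] $\phi(y+v)\ge\phi(y)+v$ whenever $v\in V$ and $y+v\le1$;
\item[(c)] $\nu_\phi(E_i)\ge(1-\rho)|E_i|$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $0\in F$ and that all $|E_i|>0$. Let $\Sigma$ be the set of numbers in $[0,1]$ that are sums of elements of $V$, with repetitions and the empty sum allowed. Its cardinality is bounded in terms of $\delta$ and $\#V$. For finite $U\subset[0,1]$ put
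\[
P(U)=\big((F\cup U)+\Sigma\big)\cap[0,1],\qquad \phi_U(y)=\max\{p\in P(U):p\le y\}.
\]
Each $\phi_U$ satisfies (a) and (b), and so does every convex combination of such functions. Let $P_0=P(\emptyset)$ and $d_i=2k|E_i|/\rho$.

Call $i$ \emph{far} if some $e\in E_i$ has $e-\phi_\emptyset(e)\ge d_i$. Then $\phi_{\{e\}}$ jumps by at least $d_i$ at $e$. We give this function weight $\rho/(2k)$ in our combination, which ensures (c) for $i$.

Call the other indices \emph{near}. For them $E_i\subseteq P_0+[0,d_i]$. Let
\[
B=P_0\cup\bigcup_j(P_0+d_j),\qquad g_i=\frac{\rho|E_i|}{2\,\#B}.
\]
For each near $j$ choose $s_j\in[0,g_j)$ uniformly and independently, and let $\Lambda_j=(s_j+g_j\mathbb Z)\cap[0,d_j]$. This set has at most $4k\,\#B/\rho^2+1$ points. Let $U=(F+\bigcup_j\Lambda_j)\cap[0,1]$. Then $P(U)$ consists of $P_0$ and the points of the sets $P_0+\Lambda_j$ that lie in $[0,1]$.

Fix a near $i$. Remove from $(0,1]$ the intervals $[b,b+g_i]$ for $b\in B$. Their total length is at most $\rho|E_i|/2$. Let $I$ be a component of the remainder that meets $E_i$. The interval $J=I+[-g_i,0]$ contains no point of $B$. Hence each interval $[p,p+d_j]$ with $p\in P_0$ either contains $J$ or misses it, and at least one with $j=i$ contains it. So inside $J$ the set $P(U)$ agrees with a union of full progressions $p+s_j+g_j\mathbb Z$, taken over a fixed set of pairs $(p,j)$. One of these progressions has difference $g_i$.

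For $y\in I$, the number $y-\phi_U(y)$ is therefore the distance from $y$ back to this union. The distribution of the union is invariant under translation, so $\mathbb E[y-\phi_U(y)]$ is constant on $I$. Thus the mean of $\nu_{\phi_U}$ is Lebesgue measure on $I$, and
\[
\mathbb E\,\nu_{\phi_U}(E_i)\ge(1-\rho/2)|E_i|.
\]
By Carath\'eodory's theorem, the mean of the vector $(\nu_{\phi_U}(E_i))_{i\le k}$ is attained by a convex combination of at most $k+1$ functions $\phi_U$. We give this combination the remaining weight, which is at least $1-\rho/2$. This ensures (c) for all near $i$.
\end{proof}

\begin{lemma}[Aligning the range {$[0,s]$}]\label{lem:align}
Consider disjoint pieces in a unit cube, an axis, and numbers $s\in(0,1]$ and $\rho\in(0,1)$. Suppose that the pieces that are thin along the axis have at most $N$ types. Suppose also that the pieces that are large along the axis and lie within $[0,s]$ have at most $N$ distinct sides along it. Let at most $N$ points and at most $N$ finite families of disjoint intervals be given.

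Then there is a nondecreasing map $\psi$ with $\psi(y)\le y$ that is the identity on $[s,1]$ and whose number of values on $[0,s]$ is bounded in terms of $N,\delta,\rho$. Applying $\psi$ shortens no large side and costs at most $\rho$. It fixes the given points and retains at least a fraction $1-\rho$ of the total length of each given family.
\end{lemma}

\begin{proof}
Regard all intervals as half-open intervals $(a,b]$. For a type $\tau$ that is thin along the axis, let $f_\tau(y)$ be the sum of $\size(Q)/(b-a)$ over the unreserved pieces $Q$ of this type whose interval $(a,b]$ contains $y$. Then $f_\tau\le\delta^{-2}$. The total size of these pieces is $\int f_\tau\,dy$ before $\psi$ is applied and $\int f_\tau\,d\nu_\psi$ afterwards.

Let $\xi=\rho/(2N)$ and use Lemma~\ref{lem:step} with error $\rho'=\rho\delta^2/2$. Take for $V$ the sides mentioned in the statement, and for $F$ the given points together with $s$. As the sets $E_i$ take the unions of the given families and the level sets $\{f_\tau\ge j\xi\}$, $1\le j\le\delta^{-2}/\xi$, all intersected with $(0,s]$. Let $\psi$ be $\phi$ on $[0,s]$ and the identity elsewhere.

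By (b), no large side within $[0,s]$ shrinks. By (a), no side that reaches beyond $s$ shrinks. By (c), the claim on the families holds and $\int f_\tau\,d\nu_\psi\ge(1-\rho')(\int f_\tau\,dy-\xi)$. So the cost is at most $N\xi+\rho'\delta^{-2}=\rho$.
\end{proof}

Suppose that all large sides take a bounded number of values. Then we may align $[0,1]$ along $x$, then along $y$, and then along $z$. After this all coordinates lie in a set of bounded cardinality, so \emph{only a bounded number of pieces remain}.

\section{A new upper bound for 3D strip packing}

We call our algorithm Two-Cube Packing (2CP).

\subsection{Algorithm 2CP}

Fix $\gamma\le\min\{\epsilon/45,1/2000\}$ with $1/\gamma$ an integer, and let $\eta=\gamma^4$. The algorithm tries every value $H=\hmax(1+\gamma)^j$ in $[\hmax,(1+\gamma)^2n\hmax]$, divides all heights by $H$, and returns the best packing found. For one of these values
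\begin{equation}\label{eq:H}
(1+\gamma)\OPT(L)\le H\le(1+\gamma)^2\OPT(L).
\end{equation}
In the description below the heights are already scaled, so $\hmax\le1$.

A box is \emph{tall} if its height exceeds $1/2$. A \emph{blade} is a tall box of length more than $1-\gamma$. The algorithm may reject other boxes and pack them at the end, but it never rejects a blade.

\para{Plans.}
A \emph{plan} has parameters $\delta,\mu,\sigma,K$ with $\mu<\delta\le\gamma$, $K\sigma<1$ and $6K\mu\le\eta$. It consists of some \emph{fixed} boxes of $L$ and at most $K-2$ \emph{containers} of two kinds.
\begin{itemize}
\item An \emph{ordinary container} is a piece that is not big. It \emph{admits} the boxes that it dominates, except blades.
\item A \emph{blade container} $Q$ admits the blades $R$ with $l(R)\le l(Q)$, $h(R)\le h(Q)$ and $w(R)\le\sigma w(Q)$. The size of a blade or of a blade container is defined to be its width.
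\end{itemize}
Each side of a container is a side of an input box, or a power of $1-\sigma$ in $[\sigma w_{\min}/2,1]$.

The fixed boxes and containers are divided into three groups. The \emph{wall group} can be packed into $[0,1]^3$. The \emph{inner group} can be packed into $[\gamma,1]^2\times[0,1]$. The \emph{row} is a sequence $Q_1,\dots,Q_r$ whose heights are at most $\hmax$. With $p_j=w(Q_1)+\dots+w(Q_j)$, it must satisfy $p_r\le\gamma/4$ and
\begin{equation}\label{eq:row}
l(Q_j)+\sum_{R\in L\text{ tall},\ w(R)>1-p_j} l(R)\ \le\ 1\qquad(j=1,\dots,r).
\end{equation}

For each box $R$ that is not fixed, introduce a variable $x_{RQ}\ge0$ for every container $Q$ that admits it. Introduce also a rejection variable $x_{R0}\ge0$, which is set to 0 for blades. The plan is \emph{good} if the following system is feasible:
\begin{equation}\label{eq:lp}
\begin{array}{ll}
x_{R0}+\sum_Q x_{RQ}=1 & \text{for each } R,\\[3pt]
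\sum_R \size(R)\,x_{RQ}\le(1-K\sigma)\,\size(Q)\quad & \text{for each } Q,\\[3pt]
\sum_R\vol(R)\,x_{R0}\le7\gamma, & \\[3pt]
\sum_{R:\,h(R)>\gamma}\vol(R)\,x_{R0}\le\gamma^3/100. &
\end{array}
\end{equation}

Algorithm 2CP has the following steps.
\begin{enumerate}
\item Enumerate the plans allowed by Lemma~\ref{lem:plan} below until a good one is found. If there is none, skip this value of $H$.
\item Compute a vertex of (\ref{eq:lp}) and use it to fill the containers (Lemma~\ref{lem:assign}).
\item Pack the inner group, the row and the rejected boxes of height more than $\gamma$ at the bottom of the strip (Lemma~\ref{lem:frame}). Put the wall group above them. Pack the other rejected boxes on top by Lemma~\ref{lem:known}(a).
\end{enumerate}

\subsection{Analysis of the algorithm}

Our goal is the following theorem, which is stated in the original units.

\begin{theorem}\label{thm:main}
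For every fixed $\epsilon>0$, algorithm 2CP runs in polynomial time and packs any list $L$ within height
\[
(2+\epsilon)\OPT(L)+\max\{0,\ \hmax-\OPT(L)/2\}.
\]
In particular its absolute ratio is at most $5/2+\epsilon$.
\end{theorem}

We first show that a good plan gives a packing.

\begin{lemma}\label{lem:assign}
Given a good plan, we can pack all boxes that are not fixed into its containers in polynomial time, except for a set of rejected boxes. This set contains no blade and has volume at most $8\gamma$. Its boxes of height more than $\gamma$ have total base area at most $\gamma^2/64$.
\end{lemma}

\begin{proof}
Apart from the equations and nonnegativity, (\ref{eq:lp}) has at most $K$ constraints. So at a vertex at most $K$ boxes have two or more positive variables, as in \cite{LST90}. Put each such blade into any container in which it has a positive share. This adds width at most $K\sigma w(Q)$ to a blade container $Q$, so its blades fit side by side.

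Reject the other split boxes. Each has a thin side, so its volume is less than $\mu$. From each ordinary container reject boxes of total size at most $5\mu$, so that Lemma~\ref{lem:fill} applies along its thin axes. These steps reject additional volume at most $6K\mu\le\eta$. Finally, $7\gamma+\eta\le8\gamma$ and $\gamma^3/100+\eta\le\gamma^3/64$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $e=\max\{0,\hmax-1/2\}$. The inner group, the row and the rejected boxes of height more than $\gamma$ can be packed into $[0,1]^2\times[-e,1]$ in polynomial time.
\end{lemma}

\begin{proof}
The inner group occupies $[\gamma,1]^2\times[0,1]$. Among the rejected boxes in question, let $X$ be those of length more than $1-\gamma$, and let $Y$ be those of width more than $1-\gamma$. Each of the others has length or width at most $\gamma/8$. By Lemma~\ref{lem:known}(b) their bases fit into $[\gamma/2,\gamma]\times[\gamma,1]$ and $[\gamma,1]\times[\gamma/2,\gamma]$, respectively. We stand them at $z=0$.

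The total length of $Y$ is at most $\gamma/4$. Place these boxes side by side from $x=0$, touching the planes $y=1$ and $z=1$. The tall ones come first, in order of decreasing width.

The total width of $X$ is at most $\gamma/4$. Place $Q_1,\dots,Q_r$ and then the boxes of $X$ side by side from $y=0$, touching the planes $x=1$ and $z=-e$. They lie in $y\le\gamma/2$, so they could only meet boxes of $Y$.

A box of $X$ is not a blade, so it lies in $z\le1/2-e$. All of $Y$ lies in $z\ge1-\hmax\ge1/2-e$. The row lies in $z\le1/2$, so it misses the boxes of $Y$ that are not tall. A tall box of $Y$ with width at most $1-p_j$ is separated from $Q_j$ along $y$. The tall boxes of $Y$ with larger width come first, so by (\ref{eq:row}) they are separated from $Q_j$ along $x$.
\end{proof}

The main work is to show that a good plan exists.

\begin{lemma}\label{lem:plan}
There are a number $C$ and a finite set of parameter tuples, both computable from $\gamma$, with the following property. If $\OPT(L)\le1/(1+\gamma)$, then there is a good plan with parameters from this set and at most $C$ fixed boxes.
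\end{lemma}

We construct the plan from an optimal packing $P^*$ in six stages. A quantity is \emph{bounded} if it is at most a computable function of $\gamma$ and $\delta$ and, from Stage~4 on, of one more threshold $\lambda$. A \emph{bounded set} is a set of bounded cardinality. No such bound depends on $\mu$.

The thresholds are chosen at the end of the proof. They will satisfy:
\begin{itemize}
\item[(T1)] The boxes that are neither regular nor blades have total volume at most $\eta$.
\end{itemize}
We leave these boxes unassigned. Every other box of $P^*$ that is not a blade becomes a piece, and is assigned to that piece. Every blade becomes a reserved \emph{blade piece}, labelled large along $x$ and $z$ and thin along $y$. In $P^*$ every blade crosses the planes $x=1/2$ and $z=1/2$. Hence \emph{the blades have disjoint $y$-intervals}.

A piece is \emph{flat} if it is thin along $z$ and \emph{upright} otherwise. A \emph{sheet} is a flat piece that is large along both $x$ and $y$. Let $\Gamma=2\gamma$.

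\para{Stage 1: splitting into two cubes.}
Stretch everything vertically by the factor $1+\gamma$. Trim each upright piece so that its top and bottom are multiples of $\gamma\delta/2$ and its height is at least what it was before the stretch. Cut the unreserved pieces that are thin along $x$ at $x=\Gamma$, and those that are thin along $y$ at $y=\Gamma$.

Move the pieces contained in $[\Gamma,1]^2\times[0,1]$ to a second cube, the \emph{inner cube}. There, stretch along $x$ and $y$ by the factor $1+\gamma$, keeping $x=1$ and $y=1$ fixed. The pieces stay in $[\gamma,1]^2\times[0,1]$. Trim their large horizontal sides to multiples of $\gamma\delta$, again not below their former values. Align $[0,1]$ along all three axes, fixing the point $\gamma$. At cost $3\eta$, the inner cube now has a bounded number of pieces.

The remaining pieces form the \emph{wall cube}, and all further stages take place there. They keep the following invariant.
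\begin{itemize}
\item[(W)] Every piece has $x$-start less than $\Gamma$ or $y$-start less than $\Gamma$.
\end{itemize}

\para{Stage 2: the left and right walls.}
Apply Lemma~\ref{lem:group} to the unreserved pieces with exactly one large horizontal side, keeping their starts fixed. This costs $2\eta$. There are at most $\delta^{-3}$ big pieces. So the large sides of all pieces other than sheets and blade pieces now lie in a bounded set.

Delete the flat pieces contained in one of the slabs $x\le\Gamma$, $x\ge1-\Gamma$ and $y\le\Gamma$. This costs at most $6\gamma$ and affects only boxes of height less than $\mu$.

Align $[0,\Gamma]$ along $x$. By the mirror image of Lemma~\ref{lem:align}, also align $[1-\Gamma,1]$. This costs $2\eta$. Then trim each large length back to its value before these two alignments, keeping the start fixed. Sheets and blade pieces are not trimmed. We obtain:
\begin{itemize}
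\item[(X)] Among the pieces with $x$-start less than $\Gamma$, all $x$-starts lie in a bounded set, and so do the $x$-intervals of the upright ones.
\end{itemize}
Indeed, such a piece that is thin along $x$ lies within $[0,\Gamma]$. A blade piece has both ends in the aligned ranges. Any other upright piece has its length in a bounded set.

\para{Stage 3: making room for the blades.}
Two blades are in the same \emph{class} if their pieces have the same $x$-interval and the same $z$-interval. Let $M$ be the bound on the number of classes given by (X), and put
\[
\theta=\frac{\eta}{100M},\qquad k_0=1/\theta,\qquad k_1=k_0+2M(D+2),
\]
where $D$ is the least integer with $(1-\theta)^D<\theta/M$. A class is \emph{crowded} if it has at least $k_1$ blades. We send a few blades of each crowded class to the row. The room that they leave will absorb all rounding errors of their class.

\begin{lemma}\label{lem:sample}
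In each crowded class we can choose a \emph{tail} $T$, which omits fewer than $k_1$ of its blades, and a \emph{sample} $S\subseteq T$ with $w(S)\ge\theta t$, where $t=w(T)$. The class gets an \emph{allowance}: either the allowance is $w(S)+\theta t$, or $S$ is a single blade and the allowance is $w(S)$. The crowded classes can be ordered so that the following hold.
\begin{enumerate}
\item[(i)] The allowances sum to at most $\eta$.
\item[(ii)] Let $p$ be the sum of the allowances up to and including a class, and let $R'$ be in its sample. Then $l(R')$ plus the total length of the tall boxes of width more than $1-p$ is at most 1.
\item[(iii)] At total cost at most $\eta$, the pieces of each sample can be merged into one blade piece of width $w(S)$, called the \emph{slot} of the class. Other blade pieces keep their widths. No surviving piece changes its intervals along $x$ or $z$, or along $y$ if that axis is large. No piece moves across $y=\Gamma$.
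\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{clearance} of a blade is its distance in $P^*$ from the nearer of the planes $y=0$ and $y=1$. Let $b_1\ge b_2\ge\cdots$ be the widths in a crowded class, and let $t_k=\sum_{j\ge k}b_j$. We also define a number $u$ for the class, with $\text{allowance}\le u\le3\theta$. This gives (i).

\medskip\noindent Case 1. $b_k\le\theta t_k$ for some $k\in[k_0,k_1]$. Let $T$ consist of the blades of rank at least $k$. List them in $y$-order and cut the list greedily into runs of total width in $[\theta t,2\theta t)$. There are at least $1/(3\theta)$ complete runs. The \emph{span} of a run is the smallest $y$-interval containing its pieces.

Exclude the first $3M$ and the last $3M$ complete runs, and the run whose span has $\Gamma$ in its interior. At least $1/(4\theta)$ runs remain, and their spans are disjoint. So for one of them, the pieces that are large along $y$ and have an end in the interior of the span have total volume at most $8\theta$. Let $S$ be this run, with allowance $w(S)+\theta t$, and let $u=3\theta t$. Every blade of $S$ has clearance at least $Mu$.

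Delete the pieces just mentioned. Apply along $y$ the continuous map that stretches the interval of the first blade of $S$ to width $w(S)$, collapses the intervals of the other blades of $S$, and has slope 1 elsewhere. It is the identity outside the span. Unreserved pieces that are thin along $y$ lose only their parts in the collapsed intervals, of volume at most $2\theta$. This proves (iii) at cost $10\theta$ for the class. The $y$-order of the blades is preserved, so the classes can be treated one after another.

\medskip\noindent Case 2. $b_k>\theta t_k$ for all $k\in[k_0,k_1]$. Then $t_{k+1}<(1-\theta)t_k$ in this range, and so $b_{k+D}<b_k/M$ for $k_0\le k\le k_1-D$. Hence the $2M$ closed intervals
\[
I_k=[\,b_{k+2}/M,\ b_k\,],\qquad k=k_0+j(D+2),\quad 0\le j<2M,
\]
have no common points.

We select one such interval for every class in Case~2. No two selected intervals will meet, and none will contain the number $u$ of a class in Case~1. First discard the intervals that contain such a number, which leaves at least $M$ per class. Then repeatedly select, among the classes not yet served, the interval with the smallest right end, and discard the intervals that meet it. These all contain that right end, so each other class loses at most one.

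Suppose that $I_k$ is selected, and put $u=b_k\le1/k\le\theta$. Among the blades of ranks $k$, $k+1$, $k+2$, take the middle one in $y$-order. It has clearance at least $b_{k+2}$. Let $S$ consist of this blade, with allowance $w(S)$, and let $T$ consist of it and all blades of later rank. Then $w(S)>\theta t$, and its own piece is the slot.

\medskip
Order the classes by increasing $u$. In Case~1 we have $p\le Mu$. In Case~2 each earlier class has its $u$ below $b_{k+2}/M$, so $p\le b_{k+2}+w(S)$. In both cases $p$ is at most the clearance of $R'$ plus $w(R')$. So if $R'$ has $y$-interval $[c,d]$ in $P^*$, then $p\le d$ and $p\le1-c$. Hence every box of width more than $1-p$ overlaps $R'$ along $y$. Such boxes also overlap each other along $y$, and $R'$ is not one of them, since $w(R')\le p\le\eta$. All tall boxes overlap along $z$. So $R'$ and the tall boxes of width more than $1-p$ have disjoint $x$-intervals in $P^*$, which proves (ii).
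\end{proof}

\para{Stage 4: the front wall.}
We use two more thresholds $\lambda'<\lambda$. A blade in a tail of total width $t$ is \emph{wide} if its width is at least $\lambda t$, \emph{narrow} if its width is less than $\lambda't$, and \emph{medium} otherwise. The thresholds will satisfy:
\begin{itemize}
\item[(T2)] In every tail the medium blades have total width at most $\theta t/2$.
\end{itemize}
Among the blades outside the samples, call those \emph{pinned} that are wide or belong to no tail. There are at most $M(k_1+1/\lambda)$ of them. Delete the pieces of the medium blades outside the samples.

In every alignment along $y$ from now on, we take $\rho=\theta/8$ and fix both ends of each slot and of each pinned blade's piece. The given families of intervals are the $y$-intervals of the pieces of narrow blades, one family for each class.

Align $[0,\Gamma]$ along $y$. Trim the large widths back to their previous values, keeping the starts fixed and leaving the sheets as they are. As in Stage~2 we obtain:
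\begin{itemize}
\item[(Y)] Among the unreserved pieces with $y$-start less than $\Gamma$, all $y$-starts lie in a bounded set, and so do the $y$-intervals of the upright ones.
\end{itemize}

\para{Stage 5: rounding the sheets.}
Only the sheets still have an unbounded number of types. Linear grouping does not apply to them directly, because two of their sides vary. This is where we use the walls.

\begin{lemma}\label{lem:sheets}
At cost at most $4\eta$, and without changing the large sides of any other piece, we can bring the lengths and widths of all sheets into a bounded set.
\end{lemma}

\begin{proof}
By the cuts of Stage~1 and the deletions of Stage~2, every sheet reaches beyond $x=\Gamma$ and beyond $y=\Gamma$. For the same reason, a flat piece that is thin along $y$ has $y$-start at least $\Gamma$, and likewise for $x$.

Consider the upright pieces with $x$-start at least $\Gamma$. They are not blade pieces. By (W) and (Y), their projections to the $yz$-plane form a bounded set. Call the $x$-start $x_0$ of such a piece \emph{exposed} if no such piece with the same projection has its $x$-start in $(x_0-\delta,x_0)$. Each projection gives at most $1/\delta+1$ exposed values. Define exposed $y$-starts in the same way. By (W) and (X), their number is bounded too.

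Let $\xi=\eta\delta^2$. Let $G$ be the bounded set consisting of the exposed values, the starts of sheets that are less than $\Gamma$, the multiples of $\xi$ in $[0,1]$, and 1. Draw horizontal planes through the tops and bottoms of all pieces. They divide the cube into \emph{layers}, and we cut the flat pieces along them. Whenever a sheet is cut horizontally later on, we split its whole layer. A layer contains at most $\delta^{-2}$ sheets.

We work in rounds. Each round \emph{finishes} one sheet in every layer that has an unfinished one. All horizontal coordinates of finished sheets will lie in $G$.

In each such layer apply Lemma~\ref{lem:corner} to the bases of the unfinished sheets, and let $A$ be the sheet obtained, with base $[a,b]\times[c,d]$. Extend $A$ along $x$ from $b$ to the least $b'\in G$ with $b'\ge b$. A piece that overlaps the extension has its $x$-start in $[b,b')$. This start exceeds $\Gamma$ and is not in $G$. We go through the possibilities.
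\begin{itemize}
\item The piece is not an unfinished sheet, by the choice of $A$. It is not a finished sheet, since its start is not in $G$.
\item The piece is not upright. Otherwise take an upright piece overlapping the extension with the least $x$-start $x_0$. As $x_0$ is not exposed, an upright piece with the same projection starts in $(x_0-\delta,x_0)\subseteq(a,x_0)$. That piece overlaps $A$ or the extension, which is a contradiction.
\item So the piece is flat and is not a sheet. By (W) its $y$-start is less than $\Gamma$, so it is large along $y$. Hence it is thin along $x$.
\end{itemize}
We cut the pieces of the last kind at $x=b'$ and delete their parts between $b$ and $b'$. The deleted volume is at most $\xi$ times the height of the layer. Next we extend $A$ along $y$ from $d$ to the least $d'\in G$ with $d'\ge d$, in the same way.

If $a<\Gamma$, then $a$ and $b'$ are in $G$, so the length of $A$ lies in a bounded set. Apply Lemma~\ref{lem:group}, with $\rho=\xi$, to the widths of all such sheets of this round, keeping the end $d'$ fixed. If $a\ge\Gamma$, then $c<\Gamma$ by (W), so the width of $A$ lies in a bounded set. We group the lengths of all such sheets, keeping the end $b'$ fixed. In both cases (W) is kept, and the horizontal coordinates of the sheets of this round form a bounded set. We add this set to $G$ and declare these sheets finished.

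A round costs at most $4\xi$, and there are at most $\delta^{-2}$ rounds.
\end{proof}

\para{Stage 6: the plan.}
All large sides in the wall cube now lie in a bounded set. Align $[0,1]$ along all three axes, at cost $3\eta$. Let $K=K(\gamma,\delta,\lambda)$ be $M+2$ plus the resulting bound on the number of pieces in the two cubes. It depends on neither $\mu$ nor $\lambda'$. Put
\begin{equation}\label{eq:sigma}
\sigma=\frac{\theta}{20K},\qquad \lambda'=\frac{\lambda\sigma^2}{2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
The boxes in big pieces and the pinned blades become fixed boxes. The unreserved pieces that are not big become ordinary containers.

Consider a crowded class. Its medium blades outside the sample become fixed boxes, placed side by side in the slot. By (T2), a part of the slot of width at least $\theta t/2$ stays free. This part and the pieces of the narrow blades become blade containers. Let $W\le t$ be the total width of the narrow blades of the class outside the sample. There were two alignments along $y$ after Stage~3, so these containers have total width at least
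\[
(1-\theta/8)^2W+\theta t/2\ \ge\ W+\theta t/4 .
\]

The samples form the row, in the order of Lemma~\ref{lem:sample}. The blades of a sample that are not narrow become fixed boxes. If a sample has narrow blades, of total width $W$, then it is not a single blade, because $\lambda'<\theta$. We give these blades one blade container of width $W+\theta t$, whose length and height are the largest among them. Each class stays within its allowance, so Lemma~\ref{lem:sample} gives $p_r\le\gamma/4$ and (\ref{eq:row}).

Next we round the containers. Drop the blade containers of width less than $\sigma t$, where $t$ belongs to their class. Round the widths of the others down to powers of $1-\sigma$. By (\ref{eq:sigma}) they admit the narrow blades for which they were made. For each of the above sets of narrow blades, the total capacity in (\ref{eq:lp}) is at least
\[
(1-K\sigma)(1-\sigma)(W+\theta t/4-K\sigma t)\ \ge\ W+\theta t/4-5K\sigma t\ =\ W .
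\]
So every blade that is not fixed can be assigned completely.

Drop the ordinary containers that have a thin side less than $\sigma$. Round the thin sides of the others down to powers of $1-\sigma$, and multiply the fractions assigned to them by $(1-\sigma)^3(1-K\sigma)$. This costs at most $(2K+3)\sigma\le\eta$. Finally drop all empty containers, and shrink each large side of a container to the largest corresponding side of a box assigned to it. Shrinking preserves (\ref{eq:row}).

Apart from the $6\gamma$ of Stage~2, the unassigned volume is at most $20\eta\le\gamma^3/100$. That $6\gamma$ involves no box of height more than $\gamma$. So (\ref{eq:lp}) is feasible.

It remains to choose the thresholds. For a given $\delta$, let $\lambda_0=1$, and let $\lambda_{j+1}$ be the value $\lambda'$ that (\ref{eq:sigma}) gives for $\lambda=\lambda_j$, for $0\le j<2M/\theta$. Define
\[
\mu(\delta)=\min\Big\{\frac\delta2,\ \min_j\frac{\eta}{6K(\gamma,\delta,\lambda_j)}\Big\}.
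\]
Let $\delta_0=\gamma$ and $\delta_{i+1}=\mu(\delta_i)$ for $0\le i<3/\eta$. All these numbers depend only on $\gamma$.

A box fails to be regular for at most three of the pairs $(\delta,\mu)=(\delta_i,\delta_{i+1})$, and $\vol(L)\le1$. So one pair satisfies (T1). With this pair carry out Stages 1--3, which do not involve $\lambda$. A blade is medium for at most one of the pairs $(\lambda,\lambda')=(\lambda_j,\lambda_{j+1})$. So the fractions of tail width that are medium sum to at most $M$ over all classes and all $j$, and one pair satisfies (T2). The number of fixed boxes is at most $2\delta^{-3}+M(k_1+1/\lambda')$, which is bounded in terms of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The plans of Lemma~\ref{lem:plan} have a constant number of members, and each member has polynomially many choices. To test whether a constant number of cuboids fit into a cuboid, try every choice of a separating axis and an order for each pair, and solve the resulting linear inequalities. So 2CP runs in polynomial time.

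For the value $H$ in (\ref{eq:H}), a good plan exists by Lemma~\ref{lem:plan}. By Lemmas~\ref{lem:known}(a) and~\ref{lem:assign}, the rejected boxes of height at most $\gamma$ need height at most $40\gamma$. By Lemma~\ref{lem:frame}, the total scaled height is at most $2+e+40\gamma$. In the original units this is
\[
(2+40\gamma)H+\max\{0,\hmax-H/2\}\ \le\ (2+45\gamma)\OPT(L)+\max\{0,\hmax-\OPT(L)/2\}.
\]
The bound on the ratio follows from $\hmax\le\OPT(L)$.
\end{proof}

In 3D bin packing all sides are at most 1, and the boxes are to be packed into the fewest unit cubes. We use the usual cutting argument (see \cite{KKR25}).

\begin{corollary}\label{cor:bp}
3D bin packing has a polynomial-time algorithm with absolute ratio 5.
\end{corollary}

\begin{proof}
Let $k$ be the optimal number of bins. Then $\OPT(L)\le k$. With $\epsilon=1/4$, Theorem~\ref{thm:main} gives a strip packing of height $Z\le\max\{9k/4,\ 7k/4+1\}$. Cut it at the integer heights, and put the boxes crossed by each cutting plane into a bin of their own. This uses at most $2\lceil Z\rceil-1$ bins. For $k=1$ this is at most 5. For $k\ge2$ it is less than $9k/2+1\le5k$.
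\end{proof}

\section{Tight bounds for bounded lengths and for rotations}

The extra height $e$ in Lemma~\ref{lem:frame} serves only to separate the row and the set $X$ from the set $Y$. In the following two cases it is not needed.

\begin{theorem}\label{thm:tight}
Consider 3D strip packing in either of these versions:
\begin{enumerate}
\item[(a)] every length is at most a fixed $\alpha\in(0,1)$, while widths and heights are unrestricted;
\item[(b)] the boxes are unrestricted and may be rotated by $90^\circ$ about the vertical axis.
\end{enumerate}
For every fixed $\epsilon>0$ there is a polynomial-time algorithm with absolute ratio $2+\epsilon$. Unless P${}={}$NP, there is none with absolute ratio less than 2.
\end{theorem}

\begin{proof}
(a) Choose $\gamma\le1-\alpha$. There are no blades, so the plan constructed for Lemma~\ref{lem:plan} has an empty row, and we enumerate only such plans. The set $X$ in Lemma~\ref{lem:frame} is empty too. So that lemma holds with $e=0$, and the height is at most $(2+45\gamma)\OPT(L)$.

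(b) Orient the boxes as in an optimal packing, and declare no box to be a blade. The proof of Lemma~\ref{lem:plan} never uses that the other boxes are short or low. So it gives a good plan with an empty row and no blade containers.

The algorithm does not know the orientations. It tries both for each fixed box, and it lets a container admit a box if it dominates the box in at least one orientation. Sizes and volumes do not depend on the orientation, so (\ref{eq:lp}) stays feasible and Lemma~\ref{lem:assign} still holds. In Lemma~\ref{lem:frame} we first rotate the boxes of $X$, so that they join $Y$. Again $e=0$ suffices.

The lower bounds are standard. Give all boxes height 1. If their bases fit into the unit square, the optimum is 1. Otherwise it is at least 2, since in a packing of height less than 2 some horizontal plane crosses every box. For (b), it is NP-hard to decide whether given squares fit into a square \cite{LTWYC90}, and rotating a square changes nothing.

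For (a), take an instance of 1D bin packing with items $a_i$ and $m$ bins. By adding bins and equally many items of size 1, we may assume that $1/m\le\alpha$. Use bases of length $1/m$ and width $a_i$. If the items fit into $m$ bins, these bases fit into the unit square. Conversely, take a packing of the bases and a generic $x_0\in(0,1/m)$. Each base meets exactly one of the lines $x=x_0+j/m$, $0\le j<m$, and these lines give a packing into $m$ bins.
\end{proof}

\section{Conclusions}

We reduced the absolute ratio for 3D strip packing from 5 to $5/2+\epsilon$, and found the exact threshold 2 for bounded lengths and for rotations about the vertical axis. The exponent of the running time grows very fast with $1/\epsilon$, so the algorithm is not practical.

It remains open whether $2+\epsilon$ is possible for all inputs without rotations. In our construction the only obstacle is a set of thin upright plates of negligible volume, some of almost full length and some of almost full width, that may have to share a range of heights. For 3D bin packing the best absolute ratio lies between 2 and 5.

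\begin{thebibliography}{99}\small

\bibitem{BCJPS09} N. Bansal, A. Caprara, K. Jansen, L. Pr\"adel and M. Sviridenko. A structural lemma in 2-dimensional packing, and its implications on approximability. ISAAC 2009.

\bibitem{BCKS06} N. Bansal, J. R. Correa, C. Kenyon and M. Sviridenko. Bin packing in multiple dimensions: inapproximability results and approximation schemes. \emph{Math. Oper. Res.} 31 (2006).

\bibitem{BHISZ13} N. Bansal, X. Han, K. Iwama, M. Sviridenko and G. Zhang. A harmonic algorithm for the 3D strip packing problem. \emph{SIAM J. Comput.} 42 (2013).

\bibitem{BS16} T. Buchwald and G. Scheithauer. Upper bounds for heuristic approaches to the strip packing problem. \emph{Int. Trans. Oper. Res.} 23 (2016).

\bibitem{CGJT80} E. G. Coffman, M. R. Garey, D. S. Johnson and R. E. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. \emph{SIAM J. Comput.} 9 (1980).

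\bibitem{DHJTT08} F. Diedrich, R. Harren, K. Jansen, R. Th\"ole and H. Thomas. Approximation algorithms for 3D orthogonal knapsack. \emph{J. Comput. Sci. Technol.} 23 (2008).

\bibitem{ES06} L. Epstein and R. van Stee. This side up! \emph{ACM Trans. Algorithms} 2 (2006).

\bibitem{VL81} W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\epsilon$ in linear time. \emph{Combinatorica} 1 (1981).

\bibitem{GGHIKW17} W. G\'alvez, F. Grandoni, S. Heydrich, S. Ingala, A. Khan and A. Wiese. Approximating geometric knapsack via L-packings. FOCS 2017.

\bibitem{GY80} L. J. Guibas and F. F. Yao. On translating a set of rectangles. STOC 1980.

\bibitem{HIZ06} X. Han, K. Iwama and G. Zhang. New upper bounds on the approximability of 3D strip packing. arXiv:cs/0607100, 2006.

\bibitem{HJPSS13} R. Harren, K. Jansen, L. Pr\"adel, U. M. Schwarz and R. van Stee. Two for one: tight approximation of 2D bin packing. \emph{Int. J. Found. Comput. Sci.} 24 (2013).

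\bibitem{JKKST25} K. Jansen, D. Kar, A. Khan, K. V. N. Sreenivas and M. Tutas. Improved approximation algorithms for three-dimensional knapsack. arXiv:2503.19365, 2025.

\bibitem{JP14} K. Jansen and L. Pr\"adel. A new asymptotic approximation algorithm for 3-dimensional strip packing. SOFSEM 2014.

\bibitem{JS06} K. Jansen and R. Solis-Oba. An asymptotic approximation algorithm for 3D-strip packing. SODA 2006.

\bibitem{KKR25} D. Kar, A. Khan and M. Rau. Improved approximation algorithms for three-dimensional bin packing. ICALP 2025; arXiv:2503.08863.

\bibitem{KR00} C. Kenyon and E. R\'emila. A near-optimal solution to a two-dimensional cutting stock problem. \emph{Math. Oper. Res.} 25 (2000).

\bibitem{LST90} J. K. Lenstra, D. B. Shmoys and \'E. Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Program.} 46 (1990).

\bibitem{LTWYC90} J. Y.-T. Leung, T. W. Tam, C. S. Wong, G. H. Young and F. Y. L. Chin. Packing squares into a square. \emph{J. Parallel Distrib. Comput.} 10 (1990).

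\bibitem{LC90} K. Li and K.-H. Cheng. On three-dimensional packing. \emph{SIAM J. Comput.} 19 (1990).

\end{thebibliography}

\newpage
\begin{center}{\bf Appendix}\end{center}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
We use induction on $d$; the case $d=1$ is trivial. Let $a$ be the last side of $Q$, let $A$ be the volume of its $(d-1)$-dimensional base, and let $c=2(d-2)$. If the list is not empty, then both $A$ and $a$ exceed $(c+2)\mu$.

Sort the boxes by decreasing last side, and cut the list greedily into batches of base volume at most $A-c\mu$. By induction each batch fits into one layer. Every batch but the last has base volume more than $A-(c+1)\mu$, and its boxes are at least as high as the next layer. The first layer has height at most $\mu$. So if the layers had total height more than $a$, the boxes would have volume more than $(A-(c+1)\mu)(a-\mu)\ge Aa-(c+2)\mu$. This contradicts the assumption.
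\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Draw the $y$-axis upwards. Call a rectangle \emph{free} if no rectangle above it overlaps it along $x$. A rectangle with the highest bottom side is free. Free rectangles have disjoint $x$-intervals. Let $A=[a,b]\times[c,d]$ be the rightmost one.

Since $A$ is free, any other rectangle that meets the quadrant lies in $x\ge b$. Suppose that there is one, and choose such a rectangle $A'$ with the highest bottom side. A rectangle above $A'$ that overlaps it along $x$ would also meet the quadrant, and would have a higher bottom side. So $A'$ is free, which contradicts the choice of $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Divide the pieces into families with equal labels and equal large sides along the other axes. Let $m=\lceil1/(\rho\delta^2)\rceil$. Sort each family by decreasing side along the given axis. Split it into $m$ consecutive groups of equal total size, cutting pieces perpendicular to a thin axis where necessary. Shorten every piece to the smallest side in its group.

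The shortened pieces of group $j$ dominate all boxes assigned to group $j+1$, so we move those boxes to group $j$. Only the boxes assigned to the first groups become unassigned. Their total size, and hence their volume, is at most $\delta^{-2}/m\le\rho$.
\end{proof}

\end{document}
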